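# Exact Bardeen-Cooper-Schrieffer Ground States of One-Dimensional *p*-Wave Fermions at Arbitrary Effective Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the fermionic Tonks-Girardeau gas, which has zero effective range, is known to be a number-conserving Bardeen-Cooper-Schrieffer (BCS) state. We extend this result to every effective range $\xi$, of either sign, and to every particle number. For $\xi>0$ we find the exact ground state of a two-channel model, on a ring or in a harmonic trap of frequency $\omega$, at the scattering length $1/a=-\xi\omega/2$. For even $N\ge4$ we prove that no other scattering length admits a BCS eigenstate with a piecewise smooth pair function. For $\xi<0$ we obtain exact BCS ground states for smooth, short-range two- and three-body attractions. In both cases we give the BCS coefficients, prove off-diagonal long-range order at every density, and derive the momentum distribution and the condensate fraction in closed form. The fraction takes all values between 0 and 1, and equals 1/2 for the fermionic Tonks-Girardeau gas.

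**Introduction.** Spin-polarized fermions in one dimension are among the few systems in which pairing can be studied without approximation. They collide in the odd-wave, or $p$-wave, channel. With $\hbar$ and the atomic mass set to one, the relative wave function (WF) at momentum $q$, extrapolated to zero separation, obeys

$$-\frac{u'(0^+)}{u(0^+)}=\frac1a+\xi q^2+\dots \tag{1}$$

Here $a$ is the scattering length and $\xi$ the effective range.

The point $1/a=\xi=0$ is the fermionic Tonks-Girardeau (FTG) gas, the dual of the ideal Bose gas [1]. Let $\phi>0$ be the normalized ground state of $h=-\frac12\partial_x^2+V$, with energy $\varepsilon$. The FTG ground state is

$$\psi_F(x_1,\dots,x_N)=\prod_i\phi(x_i)\prod_{i<j}\operatorname{sgn}(x_i-x_j). \tag{2}$$

It has off-diagonal long-range order (ODLRO) [2], trap-independent occupation numbers [3], and a Lorentzian momentum distribution when uniform [4]. Sabater, Rojo-Francàs, Astrakharchik and Juliá-Díaz proved that it is a number-conserving BCS state and found its coefficients [5]. The dominant eigenvalue [6] and the full spectrum [7] of its two-body density matrix have since been obtained. Liu and Hu observed that mean-field theory gives the exact energy and momentum distribution at this point [8], once the three-body coupling of Sekino and Nishida [9] is included.

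All these results assume $\xi=0$, whereas confined atoms near a $p$-wave resonance have an appreciable effective range [10,11]. For $\xi>0$ the uniform gas has been treated with the asymptotic Bethe ansatz [11], whose quasi-momenta coincide at resonance, as in the ideal Bose gas [12]. That description, however, departs from the two-channel Hamiltonian already for three particles [13]. Exact number-conserving BCS ground states are also known for specially designed pairing interactions, for instance between two wires [14].

In this Letter we show that the BCS structure of the FTG gas extends to every real $\xi$. We treat the two signs in turn, write both ground states in a common BCS form, and determine for $\xi\ge0$ where this form can occur. We then compute the pairing correlations.

External potentials are taken smooth and bounded below. On a ring of length $L$, the atomic WF is periodic for odd $N$ and antiperiodic for even $N$, as Eq. (2) requires.

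**Ground state for positive effective range.** A positive $\xi$ arises when two atoms can convert into a closed-channel molecule [15]. The molecule is a boson of mass 2, with Hamiltonian $h_b=-\frac14\partial_X^2+U$.

A state of $N$ atoms in total has components $\Psi_m(\mathbf x;\mathbf X)$ with $m$ molecules and $A=N-2m$ unbound atoms. They are antisymmetric in $\mathbf x$ and symmetric in $\mathbf X$. The squared norm is $\sum_m (A!\,m!)^{-1}\int|\Psi_m|^2$, and the energy is

$$\mathcal E=\sum_m\frac1{A!\,m!}\int\Big[\tfrac12|\nabla_{\mathbf x}\Psi_m|^2+\tfrac14|\nabla_{\mathbf X}\Psi_m|^2+\Big(\sum_iV(x_i)+\sum_jU(X_j)\Big)|\Psi_m|^2\Big]. \tag{3}$$

The integrals exclude the planes $x_i=x_j$, where the WF may jump. The channels are coupled by an interior-boundary condition [16],

$$\Psi_{m+1}(\mathbf x;\mathbf X,Y)=\sqrt\xi\;\Psi_m(\mathbf x,Y+0,Y-0;\mathbf X). \tag{4}$$

With this constraint the form (3) is closed and bounded below. It is also densely defined, because Eq. (4) can be met by thin atomic layers of arbitrarily small norm. It therefore defines a self-adjoint Hamiltonian.

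Two-body data leave the three-body coupling free [9]. We fix it by adding no further contact term to Eq. (3), which gives back the FTG gas at $\xi=0$.

We first identify the parameters using $N=2$, with $V=0$ and a constant detuning $U=\nu$. The relative motion has energy $\int_0^\infty|u'|^2+\nu\xi|u(0)|^2$ and squared norm $\int_0^\infty|u|^2+\xi|u(0)|^2$. Stationarity at energy $q^2$ gives $-u'(0)/u(0)=\xi(q^2-\nu)$. This is Eq. (1), with $1/a=-\xi\nu$ and no higher terms.

Now let $N$ and $V$ be arbitrary, and suppose that

$$U=2V-\tfrac12(\ln\phi)''=V+\varepsilon+\tfrac12(\phi'/\phi)^2. \tag{5}$$

*Result 1. Under condition (5), for every $\xi\geq0$ the ground state is unique, has energy $N\varepsilon$, and is given by*

$$\Psi_m(\mathbf x;\mathbf X)=\xi^{m/2}\,\psi_F(x_1,\dots,x_{N-2m})\prod_{j=1}^m\phi(X_j)^2. \tag{6}$$

The proof is short. Since $\phi''=2(V-\varepsilon)\phi$, Eq. (5) is equivalent to $h_b\phi^2=2\varepsilon\phi^2$. The function $\phi^2$ is positive and normalizable, so it is the nondegenerate ground state of $h_b$.

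Multiply each component of any admissible state by $\prod_{i<j}\operatorname{sgn}(x_i-x_j)$. The result is symmetric and has no jumps, and its term in Eq. (3) is the energy of noninteracting bosons. That term is at least $A\varepsilon+2m\varepsilon=N\varepsilon$ times the weight of the component. Equality holds only for $\Psi_m=c_m\psi_F\prod_j\phi(X_j)^2$. Finally,

$$\psi_F(\mathbf x,Y+0,Y-0)=\phi(Y)^2\psi_F(\mathbf x),$$

so these minimizers satisfy Eq. (4) exactly when $c_{m+1}=\sqrt\xi\,c_m$. This proves Result 1.

In a general trap, Eq. (5) prescribes a position-dependent detuning. For the harmonic trap $V=\omega^2x^2/2$, it reads $U=2V+\omega/2$, which is the natural molecular potential with a uniform detuning. Thus Eq. (6) is the exact ground state along the whole line

$$\frac1a=-\frac{\xi\omega}{2}. \tag{7}$$

The uniform ring corresponds to $\omega=0$.

**Ground state for negative effective range.** For $\xi=-1/\kappa<0$ we use a single channel with ordinary potentials,

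$$V_{\rm int}=-2\kappa^2\Big[\sum_{i<j}S_{ij}^2+\sum_{i<j<l}S_{ij}S_{jl}S_{li}\Big],\qquad S_{ij}=\operatorname{sech}\kappa x_{ij}, \tag{8}$$

where $x_{ij}=x_i-x_j$. For $N=2$ this is a Pöschl-Teller well, with odd scattering solution

$$u(r)=\tanh(\kappa r)\cos qr+(q/\kappa)\sin qr.$$

Equation (1) again holds with no higher terms, now with $1/a=0$ and $\xi=-1/\kappa$.

On a ring with $\kappa L>\pi$ we set $S_{ij}=\operatorname{dn}\kappa x_{ij}$. The Jacobi functions have modulus $\mu$ and quarter periods $K,K'$, fixed by $2K=\kappa L$. This is the periodic version of Eq. (8), since

$$\operatorname{dn}u=\frac{\pi}{2K'}\sum_{j\in\mathbb Z}\operatorname{sech}\frac{\pi(u-2jK)}{2K'},$$

and $K'\to\pi/2$ as $L\to\infty$.

*Result 2. For every $N$, the unique fermionic ground state of $-\frac12\sum_i\partial_i^2+V_{\rm int}$ on the ring, and its energy, are*

$$\psi=\prod_{i<j}\operatorname{sn}\kappa x_{ij},\qquad E=-\kappa^2(1-\mu^2)\frac{N(N^2-1)}6. \tag{9}$$

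*In any trap on the line, with $w=\phi'/\phi$, the Hamiltonian*

$$H=\sum_ih_i+V_{\rm int}+\sum_{i<j}\frac{2\kappa\,[w(x_i)-w(x_j)]}{\sinh2\kappa x_{ij}} \tag{10}$$

*has the unique fermionic ground state $\psi=\prod_i\phi(x_i)\prod_{i<j}\tanh\kappa x_{ij}$, with energy $N\varepsilon$.*

The proof is in Sec. A of the Supplemental Material. It uses the standard parent-Hamiltonian construction for pair-product states [17]. For these particular pair factors, the singular three-body terms of that construction add up to the smooth, short-range attraction in Eq. (8).

In a harmonic trap, the last term of Eq. (10) is the translation-invariant pair potential $-2\kappa\omega r/\sinh2\kappa r$. Both WFs tend to Eq. (2) as $\kappa\to\infty$.

**The ground states as BCS states.** Let $\hat\psi^\dagger$ and $\hat b^\dagger$ be the atomic and molecular fields. The most general pair is created by

$$B^\dagger=\frac12\iint g(x,y)\hat\psi^\dagger(x)\hat\psi^\dagger(y)\,dx\,dy+\int\eta(X)\hat b^\dagger(X)\,dX, \tag{11}$$

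with $g$ antisymmetric. The second term is the usual closed-channel part of a Cooper pair [18], and it is absent for $\xi\le0$.

For $N=2M$, the number-conserving BCS state $(B^\dagger)^M|0\rangle/M!$ has components

$$\Psi_m=\operatorname{Pf}[g(x_i,x_j)]\prod_j\eta(X_j).$$

For $N=2M+1$ one also applies $a_0^\dagger$, which creates an atom in $\phi$. This borders the Pfaffian with the column $\phi(x_i)$.

We use the natural orbitals of the FTG gas [3,5],

$$\chi_{k+}=\sqrt2\,\phi\sin(2\pi\bar kF),\qquad \chi_{k-}=\sqrt2\,\phi\cos(2\pi\bar kF),\qquad F(x)=\int^x\phi^2 .$$

Here $k\ge1$, with $\bar k=k-\frac12$ for even $N$ and $\bar k=k$ for odd $N$. The operator $P_k^\dagger=a_{k+}^\dagger a_{k-}^\dagger$ has pair function $2\phi(x)\phi(y)\sin2\pi\bar k[F(x)-F(y)]$.

*Result 3. The ground states in Results 1 and 2 are number-conserving BCS states. The states (6) and (9) are proportional to*

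$$(a_0^\dagger)^{N-2M}\Big(\beta\,b_0^\dagger+\sum_k\alpha_kP_k^\dagger\Big)^M|0\rangle, \tag{12}$$

*where $b_0^\dagger$ creates a molecule in the normalized orbital proportional to $\phi^2$, and*

$$\begin{aligned}
\xi\ge0:&\qquad \alpha_k=\frac1{\pi\bar k},&&\beta^2=\xi\int\phi^4,\\
\xi<0:&\qquad \alpha_k=\frac{\tau}{\pi\sinh\bar k\tau},&&\beta=0,\qquad\tau=\frac{\pi K'}K .
\end{aligned} \tag{13}$$

*The ground state of Eq. (10) has $g=\phi(x)\phi(y)\tanh\kappa(x-y)$.*

The derivation is in Sec. B and rests on known Pfaffian identities [19,20]. As $\xi\to0$, both lines of Eq. (13) reduce to the coefficients of Ref. [5], up to a common normalization.

For $\xi>0$ the coefficients depend on the trap only through $\beta$. By Eq. (6), the probability of finding $m$ molecules is proportional to $\beta^{2m}/[m!\,(N-2m)!]$.

One may ask whether a different pair function would extend the solution beyond Eq. (5). It would not. Call a BCS state *regular* if $\eta$ is $C^2$ and $g$ is $C^2$ up to the diagonal from each side. Both may be complex and are otherwise arbitrary.

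*Result 4. Let $N\ge4$ be even.*

*(i) For $\xi>0$ and any $V,U$ on the line, a regular BCS eigenstate exists if and only if $h$ has a ground state $\phi$ and Eq. (5) holds. It is then the ground state (6).*

*(ii) For $\xi>0$ on the uniform ring, one exists if and only if $1/a=0$.*

*(iii) For the zero-range gas, defined by $\partial_r\Psi=-\Psi/a$ at each contact, none exists for $0<|a|<\infty$ in any potential.*

The proof is in Sec. C. Hence, in a harmonic trap, Eq. (7) is the entire set of these interacting gases with $\xi\ge0$ that have a regular BCS eigenstate. The FTG gas is its endpoint.

**Pairing and long-range order.** Define $\mathcal Z_M$ by

$$\sum_M\mathcal Z_Mz^M=e^{z\beta^2}\prod_k(1+z\alpha_k^2),$$

and let superscripts indicate factors omitted from the product. Expanding Eq. (12) in occupation-number states gives, for $k\neq l$,

$$\lambda_k\equiv\langle a_{k\pm}^\dagger a_{k\pm}\rangle=\alpha_k^2\frac{\mathcal Z^{(k)}_{M-1}}{\mathcal Z_M},\qquad
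\langle P_k^\dagger P_l\rangle=\alpha_k\alpha_l\frac{\mathcal Z^{(kl)}_{M-1}}{\mathcal Z_M},\qquad
\langle b_0^\dagger b_0\rangle=\beta^2\frac{\mathcal Z_{M-1}}{\mathcal Z_M}. \tag{14}$$

Kraus *et al.* [21] showed that the operator

$$H_1=\sum_{j=k,l}\big[\tfrac12(n_{j+}+n_{j-})-n_{j+}n_{j-}\big]-(P_k^\dagger P_l+\text{h.c.})$$

has a nonnegative mean in every separable state. The square brackets annihilate the state (12), so $\langle H_1\rangle=-2\langle P_k^\dagger P_l\rangle<0$ for $N\ge2$. The pairing test used in Ref. [5] therefore succeeds at every effective range.

ODLRO [22] is a stronger property. Let $\Lambda$ be the largest eigenvalue of the atomic two-body density matrix, normalized to the mean number of pairs of unbound atoms. We define the condensate fraction as

$$f=\lim\frac{2\big(\Lambda+\langle b_0^\dagger b_0\rangle\big)}N,$$

where $N,L\to\infty$ on the uniform ring at fixed density $n=N/L$. In the same limit, $\lambda_k$ becomes the momentum distribution $\lambda(p)$ at $p=\pm2\pi\bar k/L$.

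*Result 5. For every $\xi$ and every $n>0$, the ratio $\Lambda/N$ has a positive limit.*

*For $\xi\ge0$, the density of unbound atoms is $n_a=2n/(1+\sqrt{1+8\xi n})$, the eigenvalue satisfies $\Lambda/L\to n_a/4$, and*

$$\lambda(p)=\frac{4n_a^2}{4n_a^2+p^2},\qquad f=1-\frac1{1+\sqrt{1+8\xi n}}. \tag{15}$$

*For $\xi<0$,*

$$\lambda(p)=\frac{\cos^2\gamma}{\cos^2\gamma+\sinh^2(\pi\xi p/2)},\qquad f=\frac12\Big(\frac1{\sin^2\gamma}-\frac{\cot\gamma}\gamma\Big),\qquad \gamma\cot\gamma=\frac{\pi^2}2|\xi|n. \tag{16}$$

*Here $\gamma\in(0,\pi/2)$ for $|\xi|n<2/\pi^2$, and $\gamma$ is imaginary for $|\xi|n>2/\pi^2$. At the dividing point $f=1/3$.*

The calculation is in Sec. D. For $\xi n\to+\infty$ the gas becomes a molecular condensate and $f\to1$. For $\xi n\to-\infty$ the momentum distribution approaches a Fermi step at $|p|=\pi n$, while a fraction $f\simeq1/(\pi^2|\xi|n)$ remains condensed. The two branches come from different Hamiltonians, yet they join at the FTG point with the same slope:

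$$f=\tfrac12+\xi n+O(\xi^2n^2). \tag{17}$$

In the thermodynamic limit the energy per particle vanishes at every density, so the compressibility is infinite. This is why the algebraic decay of a Luttinger liquid does not apply. A related mechanism at a lattice critical point has been studied with bosonization and numerics [23].

**Conclusions.** The FTG gas is one member of a family of Fermi gases with exact BCS ground states, and the family covers every effective range. Equations (12) and (13) give the states in second quantization. Equations (15) and (16) give their momentum distributions and condensate fractions to all orders in $\xi n$.

For $\xi>0$, the sign relevant to Feshbach resonances, the model is solved in a harmonic trap by tuning only the scattering length, and Result 4 shows that this tuning is necessary. That converse is proved for even $N$ and regular pair functions. In both models the three-body coupling has a definite value, and we have not studied departures from it. In particular, Eq. (17) suggests a model-independent first correction to the FTG gas, but we have established it only for these two models.

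# Supplemental Material

## A. Proof of the ground state for $\xi<0$

Let $\ell=\operatorname{sn}'/\operatorname{sn}=\operatorname{cn}\operatorname{dn}/\operatorname{sn}$. We use the standard relations

$$\frac{\operatorname{sn}''}{\operatorname{sn}}=1-\mu^2-2\operatorname{dn}^2,\qquad \operatorname{sn}(u+iK')=\frac1{\mu\operatorname{sn}u},\qquad \operatorname{dn}(u+iK')=-i\frac{\operatorname{cn}u}{\operatorname{sn}u}. \tag{S1}$$

In particular, $\ell$ is odd and $\ell(u+iK')=-\ell(u)$. We first show that, for $u_1+u_2+u_3=0$,

$$\ell(u_1)\ell(u_2)+\ell(u_2)\ell(u_3)+\ell(u_3)\ell(u_1)=2\operatorname{dn}u_1\operatorname{dn}u_2\operatorname{dn}u_3-(1-\mu^2). \tag{S2}$$

Fix a generic $u_3$. Both sides are elliptic in $u_1$, with periods $2K$ and $2iK'$. They have at most simple poles, located where $u_1$ or $u_2$ equals $0$ or $iK'$.

At $u_1=0$ the left side has residue $\ell(-u_3)+\ell(u_3)=0$, and the right side is regular. At $u_1=iK'$ the left side has residue $-[\ell(-u_3-iK')+\ell(u_3)]=-2\ell(u_3)$. The right side has the same residue, $2(-i)^2\ell(u_3)$. The poles in $u_2$ match by symmetry.

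The difference of the two sides is therefore independent of $u_1$. As $u_1\to0$, the left side tends to $-\ell'(u_3)-\ell(u_3)^2=-\operatorname{sn}''u_3/\operatorname{sn}u_3$. By Eq. (S1) this equals the right side, which proves Eq. (S2).

Now let $J=\prod_{i<j}\operatorname{sn}\kappa x_{ij}$ and $\ell_{ij}=\ell(\kappa x_{ij})$. Differentiating twice,

$$\begin{aligned}
\frac{\nabla^2J}{2J}&=\kappa^2\sum_{i<j}\frac{\operatorname{sn}''}{\operatorname{sn}}(\kappa x_{ij})-\kappa^2\sum_{i<j<l}(\ell_{ij}\ell_{jl}+\ell_{jl}\ell_{li}+\ell_{li}\ell_{ij})\\
&=V_{\rm int}+\kappa^2(1-\mu^2)\Big[\binom N2+\binom N3\Big].
\end{aligned} \tag{S3}$$

This is the eigenvalue equation for the state (9). The boundary condition follows from $\operatorname{sn}(u+2K)=-\operatorname{sn}u$.

In the limit $\mu\to1$ we have $\operatorname{sn}\to\tanh$, $\operatorname{dn}\to\operatorname{sech}$ and $\ell(u)\to2/\sinh2u$. For $\psi=J\prod_i\phi(x_i)$, Eq. (S3) then gives

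$$\frac{\sum_ih_i\psi}{\psi}=N\varepsilon-V_{\rm int}-\kappa\sum_{i<j}[w(x_i)-w(x_j)]\,\ell_{ij},$$

which is the eigenvalue equation for the Hamiltonian (10).

It remains to show that these eigenfunctions are ground states. In either geometry, $\psi$ vanishes only on the coincidence planes, and only to first order. For a smooth antisymmetric $\Theta$ of compact support, $\Theta/\psi$ is thus smooth and symmetric. Integration by parts gives

$$\langle\Theta|H-E|\Theta\rangle=\frac12\int\psi^2\,|\nabla(\Theta/\psi)|^2\ge0. \tag{S4}$$

The Hamiltonian is defined by the closure of this form. On the line, a smooth cutoff of $\psi$ at radius $R$ costs an energy $O(R^{-2})$, so $\psi$ lies in the form domain. Equality in Eq. (S4) makes $\Theta/\psi$ constant in each ordering sector, and symmetry makes these constants equal. This proves Result 2.

## B. Proof of the BCS form

In this section a Pfaffian of odd order is bordered by a column of ones. Adding $c_i-c_j$ to its entries does not change it, because this adds multiples of the border to the other rows and columns.

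*Positive effective range.* We have $\operatorname{Pf}[\operatorname{sgn}x_{ij}]=\prod_{i<j}\operatorname{sgn}x_{ij}$ [19], since both sides are antisymmetric and equal 1 for $x_1>x_2>\cdots$. Hence Eq. (6) is the BCS state with

$$g=\phi(x)\phi(y)\operatorname{sgn}(x-y),\qquad \eta=\sqrt\xi\,\phi^2 .$$

For $|s|<1$, the series $\sum_k2\sin(2\pi\bar ks)/(\pi\bar k)$ equals $\operatorname{sgn}s$ for even $N$ and $\operatorname{sgn}s-2s$ for odd $N$. Set $s=F(x)-F(y)$, as in Ref. [5]. The linear term drops out of the bordered Pfaffian, and the first line of Eq. (13) follows.

*Negative effective range.* Let $\mathsf s=\sqrt\mu\operatorname{sn}$. Let $\mathsf t=\mathsf s$ for even $N$ and $\mathsf t=Z/\sqrt\mu$ for odd $N$, where $Z$ is Jacobi's zeta function. The required identity [20] is

$$\prod_{i<j}\mathsf s(u_i-u_j)=\operatorname{Pf}[\mathsf t(u_i-u_j)]. \tag{S5}$$

For completeness we prove it by induction from the trivial cases $N=0,1$.

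Both sides acquire the factor $(-1)^{N-1}$ under $u_1\to u_1+2K$. Both are invariant under $u_1\to u_1+2iK'$, because $\mathsf s$ is periodic and $Z$ changes by a constant. Their only poles in $u_1$ are simple and lie at $u_j+iK'$, modulo periods.

Both $\mathsf s$ and $\mathsf t$ have residue $\mu^{-1/2}$ at $iK'$, and $\mathsf s(u+iK')\,\mathsf s(u)=1$. At $u_1=u_2+iK'$, the residue of each side is therefore $\mu^{-1/2}$ times the same side in the variables $u_3,\dots,u_N$. These agree by induction, and the other residues agree by antisymmetry. The difference of the two sides is entire and bounded in $u_1$, hence constant. It vanishes at $u_1=u_2$, which proves Eq. (S5).

The standard Fourier series are

$$\operatorname{sn}u=\frac{\pi}{\mu K}\sum_{k\ge1}\frac{\sin[(k-\frac12)\pi u/K]}{\sinh(k-\frac12)\tau},\qquad Z(u)=\frac\pi K\sum_{k\ge1}\frac{\sin(k\pi u/K)}{\sinh k\tau}.$$

Setting $u=2Kx/L$ gives the second line of Eq. (13).

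As $\mu\to1$, both $\mathsf s$ and $\mathsf t$ tend to $\tanh$, and Eq. (S5) becomes Schur's identity [19]. Multiplying it by $\prod_i\phi(x_i)$ gives the trapped state. This proves Result 3.

## C. Proof that the BCS form requires Eq. (5)

Existence follows from Results 1 and 3, so we prove necessity. Let $N=2M\ge4$ and $X_\pm=X\pm r/2$. Define

$$d(X)=g(X_+,X_-)\big|_{r=0^+},\qquad e(X)=\partial_rg(X_+,X_-)\big|_{r=0^+}.$$

The Pfaffian at the four points $x,y,X_+,X_-$ is

$$g(x,y)g(X_+,X_-)-g(x,X_+)g(y,X_-)+g(x,X_-)g(y,X_+).$$

At $r=0^+$ it equals $g(x,y)d(X)$. Its $r$-derivative there is $g(x,y)e(X)+W(x,y;X)$, where

$$W(x,y;X)=g(x,X)\,\partial_Xg(y,X)-g(y,X)\,\partial_Xg(x,X).$$

*Step 1: continuity of $W$ determines $g$.* Let $I$ be an interval on which $d\ne0$, and write $d=\varphi^2$ there. Suppose that $W$ is continuous at $X=x$ for all $x\neq y$ in $I$.

As $X\to x\mp0$, antisymmetry gives $g(x,X)\to\pm d(x)$ and $\partial_Xg(x,X)\to\pm\frac12d'(x)-e(x)$. The absence of a jump in $W$ therefore means

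$$2d(x)\,\partial_xg(y,x)-d'(x)\,g(y,x)=0.$$

Thus $g(y,x)/\varphi(x)$ is constant in $x$ on each side of $y$. Letting $x\to y$ fixes both constants, and we obtain

$$g(x,y)=\varphi(x)\varphi(y)\operatorname{sgn}(x-y),\qquad e=0,\qquad W=0, \tag{S6}$$

whenever all arguments lie in $I$.

*Step 2: the eigenvalue equations.* Let $\xi>0$. We vary Eq. (3), integrate by parts, and use Eq. (4) to assign the boundary terms of component $m-1$ to component $m$. That component has $\binom{A+2}2$ contact planes with two sides each, which converts its weight into $1/[A!\,(m-1)!]$. At distinct coordinates an eigenstate therefore obeys

$$\Big(\sum_ih_i+\sum_jh_{b,j}-E\Big)\Psi_m=\frac1{\sqrt\xi}\sum_{j=1}^m\partial_r\Psi_{m-1}(\mathbf x,X_{j+},X_{j-};\mathbf X\setminus X_j)\Big|_{r=0^+}. \tag{S7}$$

Suppose that $\eta\equiv0$. Then $\Psi_1=0$, and Eqs. (4) and (S7) make both $\Psi_0$ and its normal derivative vanish at contact. Extending $\Psi_0$ by zero across a face of an ordering sector gives a solution of the Schrödinger equation that vanishes on an open set. Unique continuation then forces $\Psi_0=0$.

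Hence $\eta\not\equiv0$, and Eq. (4) with $m=M-1$ gives $\eta=\sqrt\xi\,d$.

Put $\epsilon=E/N$. In Eq. (S7) with $m=M$, first let all $X_j$ tend to one point where $\eta\neq0$, and then let one of them vary. This yields

$$h_b\eta-e/\sqrt\xi=2\epsilon\eta. \tag{S8}$$

Next take $m=M-1$, insert Eq. (S8), and let all $X_j$ tend to a point $X\neq x,y$ with $\eta(X)\ne0$. This yields

$$(M-1)\,W(x,y;X)=\sqrt\xi\,\eta(X)\,(h_x+h_y-2\epsilon)\,g(x,y). \tag{S9}$$

*Step 3: parts (i) and (ii).* On the line, let $I$ be a maximal interval on which $d\neq0$. The right side of Eq. (S9) is continuous in $X$, and $M\ge2$, so Step 1 applies. Inserting Eq. (S6) into Eqs. (S9) and (S8) gives

$$h\varphi=\epsilon\varphi,\qquad h_b\varphi^2=2\epsilon\varphi^2\qquad\text{on }I. \tag{S10}$$

Suppose that $I$ has a finite endpoint. The first equation extends $\varphi$ smoothly to that point, where it vanishes. Then $\varphi^2$ has a double zero, and the second equation forces $\varphi^2\equiv0$, a contradiction.

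So $I=\mathbb R$. The function $\varphi$ is square integrable because $g$ is. As a nodeless bound state of $h$, it is a multiple of $\phi$, and $\epsilon=\varepsilon$. The second equation in (S10) is now Eq. (5), and the state is Eq. (6). This proves (i).

On the uniform ring, Eq. (S10) holds on any short arc where $d\ne0$. It gives $\varphi''/\varphi=-2\epsilon$ and $(\varphi'/\varphi)^2=2(\nu-\epsilon)$. The second relation makes $\varphi'/\varphi$ constant, so that $\varphi''/\varphi=(\varphi'/\varphi)^2$. Hence $\nu=0$, which proves (ii).

*Step 4: part (iii).* If $d\equiv0$, then $\Psi$ vanishes at contact. By the boundary condition its normal derivative vanishes too, so $\Psi=0$ as in Step 2. We may therefore assume $d\not\equiv0$.

Since $\Psi\ne0$, expanding the Pfaffian twice shows that some $N-4$ distinct points have a nonzero Pfaffian. Fix them, and choose an interval $I$ that avoids them and on which $d\neq0$.

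By the Schur complement formula, $\Psi$ in the other four variables is a nonzero constant times $\operatorname{Pf}[\tilde g]$. The difference $\tilde g-g$ is antisymmetric and $C^2$ on $I\times I$, so $\tilde g$ has the same $d$. The boundary condition reads

$$\tilde W(x,y;X)=-\big[\tilde e(X)+d(X)/a\big]\,\tilde g(x,y).$$

The right side is continuous in $X$, so Step 1 gives $\tilde W=\tilde e=0$ and $\tilde g\ne0$ off the diagonal of $I\times I$. Therefore $1/a=0$. This proves (iii) and completes Result 4.

## D. Calculation of $\lambda(p)$ and $f$

We use the standard comparison with independent occupations. Take independent Bernoulli variables with means

$$v_k=\frac{z\alpha_k^2}{1+z\alpha_k^2},$$

together with an independent Poisson variable of mean $z\beta^2$. Let $T$ be their sum, and choose $z$ so that its mean is $M$. Its variance is

$$\sigma^2=\sum_kc_k^2+z\beta^2,\qquad c_k=\sqrt{v_k(1-v_k)}.$$

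Let $T_k$ and $T_{kl}$ be the sums with the indicated variables removed. Equation (14) becomes

$$\lambda_k=v_k\frac{\Pr(T_k=M-1)}{\Pr(T=M)},\qquad
\langle P_k^\dagger P_l\rangle=c_kc_l\frac{\Pr(T_{kl}=M-1)}{\Pr(T=M)},\qquad
\langle b_0^\dagger b_0\rangle=z\beta^2\frac{\Pr(T=M-1)}{\Pr(T=M)}. \tag{S11}$$

Let $\Phi(\theta)$ be the characteristic function of $T$ minus its mean. Multiplying the elementary estimates for each variable gives

$$|\Phi(\theta)|\le e^{-\sigma^2(1-\cos\theta)},\qquad \ln\Phi(\theta)=-\tfrac12\sigma^2\theta^2+O(\sigma^2|\theta|^3).$$

The second estimate holds for $|\theta|\le1$, with an absolute constant. Fourier inversion then gives

$$\Pr(T=j)=(2\pi\sigma^2)^{-1/2}\,[1+O(1/\sigma)]$$

for every integer $j$ within distance 1 of the mean.

The same estimate applies to $T_k$ and $T_{kl}$. Their means are within 1 of $M-1$, and their variances are within $1/2$ of $\sigma^2$. All three ratios in Eq. (S11) are therefore $1+O(1/\sigma)$, uniformly in $k$ and $l$.

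Removing two atoms that are not partners leaves a pattern of unpaired orbitals that identifies them. Outside the span of the states $P_k^\dagger|0\rangle$, the two-body density matrix is thus diagonal with entries at most 1, as in the FTG gas [7].

Inside that span it is the rank-one matrix $c_kc_l$ plus two corrections. One is diagonal and bounded by 1. The other has entries $O(c_kc_l/\sigma)$, and hence norm $O(\sigma)$. It follows that

$$\Lambda=\sum_kv_k(1-v_k)+O(\sigma). \tag{S12}$$

Both $v_k$ and $v_k^2$ decrease with $k$ and are at most 1. Their sums can therefore be replaced by integrals with an error $O(1)$.

*Positive effective range.* Write $z=(n_aL)^2$. Then $v_k=4n_a^2/(4n_a^2+p^2)$ and $z\beta^2=\xi n_a^2L$. The sums are

$$\sum_kv_k=\frac{n_aL}2+O(1),\qquad \sum_kv_k(1-v_k)=\frac{n_aL}4+O(1).$$

In the limit, the condition on the mean becomes $n=n_a+2\xi n_a^2$, whose positive root is the value stated in Result 5. Since $\sigma^2$ is of order $L$, Eqs. (S11) and (S12) give $\Lambda/L\to n_a/4$ and

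$$f=\frac{n_a/2+2\xi n_a^2}n=1-\frac{n_a}{2n}.$$

This is Eq. (15).

*Negative effective range.* Write $\zeta=z\tau^2/\pi^2$, so that $v_k=\zeta/(\zeta+\sinh^2\bar k\tau)$. As $L\to\infty$ we have $\tau L\to\pi^2/\kappa$, and hence $\bar k\tau\to\pi|p|/2\kappa$.

With $\zeta=\cos^2\gamma$ and the substitution $t=\tanh s$,

$$\mathcal I(\zeta)\equiv\int_0^\infty\frac{\zeta\,ds}{\zeta+\sinh^2s}=\int_0^1\frac{\zeta\,dt}{\zeta+(1-\zeta)t^2}=\gamma\cot\gamma .$$

The sums are

$$\sum_kv_k=\frac{\mathcal I(\zeta)}\tau+O(1),\qquad \sum_kv_k(1-v_k)=\frac{\zeta\,\mathcal I'(\zeta)}\tau+O(1).$$

The function $\mathcal I$ increases strictly from 0 to $\infty$. Hence $\zeta$ converges to the unique root of $\mathcal I(\zeta)=\pi^2n/2\kappa$, and $\sigma^2$ is again of order $L$. Equations (S11) and (S12) give the momentum distribution in Eq. (16), and

$$f=\frac{\zeta\,\mathcal I'(\zeta)}{\mathcal I(\zeta)}=-\frac{\cot\gamma}2\,\frac{d}{d\gamma}\ln(\gamma\cot\gamma)=\frac12\Big(\frac1{\sin^2\gamma}-\frac{\cot\gamma}\gamma\Big)>0 .$$

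This proves Result 5.
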